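\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the uniqueness of one-phase cones]
{A short proof of the uniqueness of one-phase cones with isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free boundary, variational solutions, uniqueness of blow-ups,
\L ojasiewicz inequality}
\subjclass[2020]{35R35}

\begin{document}

\begin{abstract}
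Carducci and Velichkov proved that a Lipschitz stationary solution of the
one-phase problem has a unique blow-up at a free boundary point as soon as one
blow-up has an isolated singularity. We give a short proof of their theorem,
including the logarithmic rate, the regularity of the free boundary, and the
polynomial rate at integrable cones.

The rescalings of a solution satisfy the energy identity of a gradient flow for
an average of the Weiss energy. We prove a \L ojasiewicz inequality for this
average by pulling one spherical slice back to a fixed domain. The theorem
follows by integrating a differential inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{one-phase problem} asks for a function $u\ge0$ on $B_1\subset\R^d$ with
\begin{equation}\label{eq:problem}
\Delta u=0\quad\text{in }\Omega_u:=\{u>0\},\qquad
|\nabla u|=1\quad\text{on }\partial\Omega_u\cap B_1 .
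\end{equation}
These are the Euler--Lagrange equations of the energy
$\int|\nabla u|^2+\chi_{\Omega_u}$ of Alt and Caffarelli \cite{AC}. We work with
\emph{variational solutions}, the Lipschitz critical points for inner variations
(Definition~\ref{def:var}). They need not be minimizing or non-degenerate; their
general theory is developed in \cite{W,KW}.

If $0\in\partial\Omega_u$, a \emph{blow-up} of $u$ at $0$ is a locally uniform
limit of the rescalings $u_r(x):=u(rx)/r$ along some sequence $r_j\to0^+$.
Blow-ups are $1$-homogeneous by the monotonicity formula of Weiss \cite{W}, but
that formula leaves open whether they depend on the sequence.

\subsection{Main result}
Suppose that one blow-up is smooth away from the origin. Its uniqueness was proved
for minimizers by Engelstein, Spolaor and Velichkov \cite{ESV}, and for
non-degenerate weak solutions, at cones integrable through rotations, by
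Engelstein, Restrepo and Zhao \cite{ERZ}. Related recent results concern the
Alt--Phillips problem \cite{CT} and solutions close to a minimizing cone \cite{J}.
The general statement is due to Carducci and Velichkov \cite[Theorem 1.1]{CV}, and
the purpose of this paper is to give a simpler proof of it.

\begin{theorem}[Uniqueness of the blow-up]\label{thm:main}
Let $u$ be a variational solution in $B_1$ with Lipschitz constant $L$, and let
$0\in\partial\Omega_u$. Assume that some blow-up $b$ of $u$ at $0$ is a cone with
isolated singularity. Then $u$ has no other blow-up at $0$. There are
$\alpha=\alpha(d,b)\in(0,1)$, $C=C(d,b,L)$ and $r_0>0$ such that
\[
\|u_r-b\|_{L^\infty(B_1)}\le C|\log r|^{-\alpha}\qquad\text{for }0<r<r_0,
\]
and in $B_{r_0}$ the free boundary of $u$ is a $C^{1,\log}$ graph over that of
$b$. If $b$ is integrable, the bound improves to $Cr^\alpha$ and the graph is of
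class $C^{1,\alpha}$.
\end{theorem}

Cones, graphs and integrability are defined in Definitions~\ref{def:cone},
\ref{def:graph} and~\ref{def:int}. We assume $d\ge2$; for $d=1$ a solution is
linear on each side of a free boundary point, and there is nothing to prove.

\subsection{Main ideas of the proof}
The argument of \cite{CV} expands each spherical slice of $u$ in the Dirichlet
eigenfunctions of its own positivity set. The first mode is treated by the shape
calculus of \cite{ESV}, where the second variation is a nonlocal form on
$H^{1/2}$, and the other modes by a spectral gap. This gives a \L ojasiewicz
inequality for a ``reduced gradient'', which is converted into an epiperimetric
inequality and iterated over dyadic scales. Two observations make these steps
unnecessary.

The first is that rescaling behaves as a gradient flow. Consider
\begin{equation}\label{eq:calW}
\cW(u):=\int_{B_1}\Big(\frac{1-|x|^2}{2}\big(|\nabla u|^2+\chi_{\Omega_u}\big)
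-u^2\Big)\,dx,\qquad h:=x\cdot\nabla u-u .
\end{equation}
At a solution, the formal $L^2$ gradient of $\cW$ is
$-\dive\big((1-|x|^2)\nabla u\big)-2u=2h$, and $h$ is the velocity of the
rescalings. Accordingly, every variational solution satisfies (Lemma~\ref{lem:flow})
\[
r\frac{d}{dr}\cW(u_r)=2\,\|r\partial_ru_r\|_{L^2(B_1)}^2 .
\]
By the classical finite length argument of \L ojasiewicz, Theorem~\ref{thm:main}
is then reduced to the following inequality at a single scale.

\begin{theorem}[\L ojasiewicz inequality for $\cW$]\label{thm:key}
Let $b$ be a cone with isolated singularity. There are $\theta\in(0,\frac12]$ and
$C$, depending only on $d$ and $b$, and $\delta=\delta(d,b,L)>0$, such that every
variational solution $u$ with Lipschitz constant $L$ and
$\|u-b\|_{L^2(B_1)}\le\delta$ satisfies
\[
\big(\cW(u)-\cW(b)\big)_+^{1-\theta}\le C\,\|h\|_{L^2(B_1)} .
\]
If $b$ is integrable, this holds with $\theta=\frac12$.
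\end{theorem}

The second observation is that a slice and its positivity set can be encoded
together by one unconstrained function on the fixed domain
$\Omega_b\cap\partial B_1$. In this coordinate the spherical energy is analytic,
and the linearized equation is the Jacobi equation itself, a local Robin problem.
So the usual finite dimensional reduction applies directly, and its kernel
consists of Jacobi fields. A Schauder estimate for $h$ completes the proof of
Theorem~\ref{thm:key}.

Several ingredients come from earlier work. The reduction to the finite
dimensional inequality of \cite{L} is Simon's \cite{S}, and our treatment of
integrable cones is the argument of Adams and Simon \cite{AS}. From \cite{CV} we
keep the plan of comparing the Weiss energy with the spherical energy, and of
bounding the error in the spherical equation through the Robin problem solved by
$h$. Our coordinate combines the transformation of Hanzawa \cite{Ha} with the
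``good unknown'' of Alinhac \cite{Al}. Smoothing a monotone quantity by a radial
weight is a familiar device (see e.g.\ \cite{DLS}), and $\cW$ plays the role that
Huisken's Gaussian area \cite{Hu} plays in Schulze's uniqueness theorem for mean
curvature flow \cite{Sc}. Lemmas~\ref{lem:comp} and~\ref{lem:dens} are known from
\cite{KW}, and Lemma~\ref{lem:param} is a variant of the parametrization lemmas of
\cite{ESV,CV}. We prove all three, so that we use no result of \cite{CV} or
\cite{ESV}, nor the rectifiability and compactness theorems of \cite{KW}.

\subsection{Structure of the paper}
Section~\ref{sec:var} introduces the averaged energy and shows that a solution
close to $b$ is smooth in an annulus. Section~\ref{sec:chart} describes the
coordinate on slices, and Section~\ref{sec:loj} proves the \L ojasiewicz
inequality on the sphere. Section~\ref{sec:radial} estimates the spherical
equation in terms of $h$. Both theorems are proved in Section~\ref{sec:proof}.

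\section{Variational solutions}\label{sec:var}

\subsection{Solutions and cones}
We write $S:=\partial B_1$ and $\omega_d:=|B_1|$, and $\nabla_S,\Delta_S$ for the
gradient and the Laplacian of $S$. Integrals are taken with respect to the natural
volume or surface measure.

\begin{definition}[Variational solutions]\label{def:var}
A variational solution in $B_1$ with Lipschitz constant $L$ is an $L$-Lipschitz
function $u\ge0$, of class $C^2$ in $\Omega_u$, such that, with
$\chi=\chi_{\Omega_u}$,
\begin{equation}\label{eq:stat}
\int\big(|\nabla u|^2+\chi\big)\dive\xi-2\nabla u\cdot(\nabla\xi)\nabla u=0
\qquad\text{for all }\xi\in C^1_c(B_1;\R^d).
\end{equation}
\end{definition}

Fields supported in $\Omega_u$ give $\Delta u\,\nabla u=0$, so $u$ is harmonic in
$\Omega_u$. We call $u$ \emph{classical} in an open set if there
$\partial\Omega_u$ is of class $C^{2,\beta}$ for some $\beta>0$, $u$ is
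$C^{2,\beta}$ on $\overline\Omega_u$, and \eqref{eq:problem} holds pointwise. Then
$\nabla u=-\nu$ on $\partial\Omega_u$, where $\nu$ is the outer unit normal.

\begin{definition}[Cones]\label{def:cone}
A cone with isolated singularity is a $1$-homogeneous function $b\ge0$,
$b\not\equiv0$, which is a classical solution in $\R^d\setminus\{0\}$.
\end{definition}

We fix such a cone and set $D:=\Omega_b\cap S$. Since
$\Delta_Sb+(d-1)b=0$ in $D$, we have $D\ne S$. By Theorem~\ref{thm:flat} below,
$\partial D$ and $b|_{\overline D}$ are smooth.

\emph{Every cone is a variational solution with $L=1$.} Indeed, $|\nabla b|^2$ is
$0$-homogeneous and subharmonic in $\Omega_b$, so the maximum principle on $D$
gives $|\nabla b|\le1$. Integration by parts gives \eqref{eq:stat} for fields
vanishing near $0$, and cutting off a field in $B_\eps$ costs $O(\eps^{d-1})$.

As in \cite{ESV,CV}, graphs over the cone are taken along spheres.

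\begin{definition}[Graphs]\label{def:graph}
The free boundary of $u$ is a $C^{1,\log}$ (resp.\ $C^{1,\alpha}$) graph over that
of $b$ in $B_{r_0}$ if
\[
\partial\Omega_u\cap B_{r_0}=\{0\}\cup
\Big\{|y|\frac{y+f(y)\nu(y)}{|y+f(y)\nu(y)|}:\ y\in\partial\Omega_b,\ 0<|y|<r_0\Big\},
\]
where $f\in C^1(B_{r_0})$, $f(0)=|\nabla f(0)|=0$, and $\nabla f$ has modulus of
continuity $C|\log t|^{-\alpha}$ (resp.\ $Ct^\alpha$).
\end{definition}

\subsection{The Weiss energy and its average}
The Weiss energy and the spherical energy are
\[
W(u):=\int_{B_1}\big(|\nabla u|^2+\chi_{\Omega_u}\big)-\int_Su^2,\qquad
\cF(u):=\int_{\Omega_u\cap S}\big(|\nabla_Su|^2-(d-1)u^2+1\big).
\]
Let $h_r:=x\cdot\nabla u_r-u_r=r\partial_ru_r$. We use the two identities of Weiss
\cite[Theorem 3.1]{W}; see also \cite[Proposition 3.4]{KW} and its proof. For a
variational solution, $r\mapsto W(u_r)$ is locally absolutely continuous and, for
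almost every $r$,
\begin{equation}\label{eq:weiss}
r\frac{d}{dr}W(u_r)=2\int_Sh_r^2,\qquad\qquad d\,W(u_r)=\cF(u_r)-\int_Sh_r^2 .
\end{equation}
The same holds for the rescalings $u_{r,y}(x):=u(y+rx)/r$ about any point $y$.

\begin{lemma}\label{lem:flow}
A variational solution satisfies $\cW(u)=\int_0^1s^{d+1}W(u_s)\,ds$. The function
$r\mapsto\cW(u_r)$ is locally Lipschitz on $(0,1]$, and
\begin{equation}\label{eq:flow}
r\frac{d}{dr}\cW(u_r)=2\,\|h_r\|_{L^2(B_1)}^2\qquad\text{for almost every }r .
\end{equation}
\end{lemma}

\begin{proof}
We have
$s^{d+1}W(u_s)=s\int_{B_s}(|\nabla u|^2+\chi_{\Omega_u})-\int_{\partial B_s}u^2$,
and integration in $s$ gives \eqref{eq:calW}. Apply this to $u_r$. By
\eqref{eq:weiss} and Fubini's theorem, and since $h_{rs}(x)=h_r(sx)/s$,
\[
r\frac{d}{dr}\int_0^1s^{d+1}W(u_{rs})\,ds
=2\int_0^1s^{d+1}\int_Sh_{rs}^2\,ds
=2\int_0^1\int_{\partial B_s}h_r^2\,ds .\qedhere
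\]
\end{proof}

\subsection{Compactness and flatness}
The next two lemmas allow us to apply the regularity theory for flat free
boundaries near the smooth points of $b$.

\begin{lemma}\label{lem:comp}
Let $u^j$ be variational solutions with Lipschitz constant $L$, converging locally
uniformly to $w$. Then $\nabla u^j\to\nabla w$ in $L^2_{\rm loc}$. Along a
subsequence, $\chi_{\Omega_{u^j}}$ converges in $L^1_{\rm loc}$ to a function
$\chi$ with values in $\{0,1\}$, such that $\chi=1$ on $\Omega_w$ and the pair
$(w,\chi)$ satisfies \eqref{eq:stat}. If $w=b$, then $\chi=\chi_{\Omega_b}$.
\end{lemma}

\begin{proof}
The limit $w$ is harmonic in $\Omega_w$. Testing with $(w-\eps)_+\varphi$ and
letting $\eps\to0$ gives
\begin{equation}\label{eq:parts}
\int\varphi\,|\nabla w|^2=-\int w\,\nabla w\cdot\nabla\varphi
\qquad\text{for all }\varphi\in C^1_c,
\end{equation}
and likewise for $u^j$. The right-hand sides converge as $j\to\infty$, so the weak
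convergence of the gradients is locally strong.

Let $f_\eps$ be the mollifications of $u^j$. By \eqref{eq:stat} and an integration
by parts,
\[
\int\chi_{\Omega_{u^j}}\dive\xi
=-2\lim_{\eps\to0}\int(\xi\cdot\nabla f_\eps)\,\Delta f_\eps .
\]
Here $|\nabla f_\eps|\le L$, and $\Delta f_\eps\ge0$ has locally bounded mass
because $u^j$ is subharmonic and $L$-Lipschitz. Hence the $\chi_{\Omega_{u^j}}$
are locally bounded in $BV$, and we can pass to the limit in \eqref{eq:stat} along
a subsequence. If $w=b$, subtracting the identity for $(b,\chi_{\Omega_b})$ shows
that $\chi-\chi_{\Omega_b}$ is constant, and it vanishes on $\Omega_b$.
\end{proof}

We say that the \emph{viscosity condition} holds at $y\in\partial\Omega_u$ if, for
every $\varphi\in C^2$ with $\varphi(y)=0$ and $\nabla\varphi(y)\neq0$, the
inequality $\varphi_+\le u$ near $y$ implies $|\nabla\varphi(y)|\le1$, and
$\varphi_+\ge u$ near $y$ implies $|\nabla\varphi(y)|\ge1$.

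\begin{lemma}\label{lem:dens}
Let $u$ be a variational solution, $y\in\partial\Omega_u\cap B_1$ and
$0<r<1-|y|$. Then $W(u_{r,y})\ge\omega_d/2$. If $W(u_{r,y})<\omega_d$, the
viscosity condition holds at $y$.
\end{lemma}

\begin{proof}
Let $(w,\chi)$ be a limit on $\R^d$ of the rescalings at $y$, as in
Lemma~\ref{lem:comp}. By \eqref{eq:weiss}, $w$ is $1$-homogeneous, so
\eqref{eq:parts} gives $\int_{B_1}|\nabla w|^2=\int_Sw^2$. Therefore
\begin{equation}\label{eq:theta}
W(u_{r,y})\ge\lim_{s\to0^+}W(u_{s,y})=\int_{B_1}\chi .
\end{equation}
If $y$ lies on the boundary of a ball contained in $\Omega_u$, then $\chi=1$ on a
half-space and $W(u_{r,y})\ge\omega_d/2$. Such points are dense in the free
boundary, and $W(u_{r,y})$ is continuous in $y$. This proves the first claim.

Now let $W(u_{r,y})<\omega_d$, and let $\varphi_+$ touch $u$ at $y$, with
$\nabla\varphi(y)=ae_d$ and $a>0$. Then $w\ge a(x_d)_+$ or $w\le a(x_d)_+$,
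according to the side of contact. Every component of $\Omega_w\cap S$ has first
Dirichlet eigenvalue $d-1$, with eigenfunction $w$. A hemisphere has the same
first eigenvalue. Since first eigenvalues are simple, a component that contains,
or is contained in, a hemisphere coincides with it, and $w$ is linear there. In
both cases we obtain
\[
w=c_+(x_d)_++c_-(x_d)_-,\qquad c_\pm\ge0 .
\]
By \eqref{eq:stat}, $\chi$ equals a constant $\chi_\pm\in\{0,1\}$ on
$\{\pm x_d>0\}$, and $\chi_+-c_+^2=\chi_--c_-^2$. By \eqref{eq:theta} and the
first claim, exactly one of $\chi_\pm$ is zero. The slope on that side vanishes,
so the other slope is $1$. As $(x_d)_-$ is neither above nor below $a(x_d)_+$, we
get $w=(x_d)_+$. Thus $a\le1$ for contact from below and $a\ge1$ for contact from
above.
\end{proof}

We quote the standard flatness theorem. The $C^{1,\beta}$ regularity is
\cite[Theorem 1.1]{DS}, and the higher order bounds are the Schauder estimates for
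the hodograph transform of \cite{KN}.

\begin{theorem}\label{thm:flat}
There are $\bar\eps,\bar\rho>0$, depending only on $d$, with the following
property. Let $u\ge0$ be continuous in $B_1$ and harmonic in $\Omega_u$, and let
the viscosity condition hold on $\partial\Omega_u\cap B_1$. If
$0\in\partial\Omega_u$ and $(x_d-\bar\eps)_+\le u\le(x_d+\bar\eps)_+$ in $B_1$,
then in $B_{\bar\rho}$ the solution is classical, $\Omega_u=\{x_d>g(x')\}$, and the
$C^k$ norms of $g$ and of $u|_{\overline\Omega_u}$ are bounded by $C(d,k)$ for
every $k$.
\end{theorem}

\subsection{Smooth parametrization}
Let $\pi$ be the nearest point projection onto $\partial D$ from a tubular
neighborhood in $S$. Fix a smooth tangent field $N$ on $S$, supported in that
neighborhood, with $N=\nu$ on $\partial D$. For $\zeta:\partial D\to\R$ set
\begin{equation}\label{eq:T}
\xi_\zeta:=(\zeta\circ\pi)N,\qquad
T_\zeta(x):=\frac{x+\xi_\zeta(x)}{\sqrt{1+|\xi_\zeta(x)|^2}} .
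\end{equation}
If $\zeta$ is small in $C^1$, then $T_\zeta$ is a diffeomorphism of $S$. It moves
$x\in\partial D$ by $\arctan\zeta(x)$ along the normal geodesic. Let
$I:=[\frac14,\frac34]$ and $A:=\{x:|x|\in I\}$.

\begin{lemma}\label{lem:param}
For every $\eps>0$ there is $\delta=\delta(\eps,d,b,L)>0$ with the following
property. If $u$ is a variational solution with Lipschitz constant $L$ and
$\|u-b\|_{L^2(B_1)}\le\delta$, then $u$ is classical near $A$, and there are
functions $\zeta_r:\partial D\to\R$ such that
$\Omega_{u_r}\cap S=T_{\zeta_r}(D)$ for $r\in I$ and
\[
\|\zeta_r\|_{C^4(I\times\partial D)}
+\|u_r\circ T_{\zeta_r}-b\|_{C^4(I\times\overline D)}+\|h\|_{L^2(B_1)}\le\eps .
\]
The $C^4$ norms are taken jointly in $(r,x)$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion for large $j$ along any sequence of such
solutions $u^j\to b$ in $L^2(B_1)$. By the Lipschitz bound the convergence is
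uniform. Lemma~\ref{lem:comp} gives $x\cdot\nabla u^j-u^j\to0$ in $L^2(B_1)$, and
$W(u^j_{\rho,y_j})\to W(b_{\rho,y})$ whenever $y_j\to y$ and $\rho<1-|y|$.

Suppose that, along a subsequence, $y_j\in\partial\Omega_{u^j}$ and $y_j\to y$
with $0<|y|<1$. Then $b(y)=0$, and $W(b_{\rho,y})\ge\omega_d/2$ for all small
$\rho$ by Lemma~\ref{lem:dens}. Hence $y\in\partial\Omega_b$. Since $b$ is
classical near $y$, we have $W(b_{\rho,y})<\omega_d$ for some small $\rho$. By
Lemma~\ref{lem:dens} again, the viscosity condition holds at $y_j$ for large $j$.

Thus, on each compact subset of $B_1\setminus\{0\}$ and for large $j$, the free
boundary of $u^j$ satisfies the viscosity condition and lies in any prescribed
neighborhood of $\partial\Omega_b$. Since $\chi_{\Omega_{u^j}}\to\chi_{\Omega_b}$
in $L^1$, the function $u^j$ eventually vanishes on each compact subset of
$B_1\setminus\overline\Omega_b$.

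Fix $y\in\partial\Omega_b$ with $0<|y|<1$. By what precedes there are
$y_j\in\partial\Omega_{u^j}$ with $y_j\to y$. For a small fixed $\rho$ and after a
rotation, $b_{\rho,y}$ lies between $(x_d\mp\bar\eps/2)_+$ in $B_2$. Uniform
convergence and the vanishing just proved show that $u^j_{\rho,y_j}$ satisfies the
hypotheses of Theorem~\ref{thm:flat} for large $j$. Covering
$\partial\Omega_b\cap A$ by finitely many balls, and using interior estimates
elsewhere, we obtain uniform $C^k$ bounds near $A$. Hence the free boundaries
converge smoothly to $\partial\Omega_b$ there. The cone meets spheres
transversally, so the implicit function theorem gives $\zeta^j_r\to0$ in
$C^5(I\times\partial D)$. Finally, $u^j_r\circ T_{\zeta^j_r}$ is bounded in
$C^5(I\times\overline D)$ and converges uniformly to $b$, hence also in $C^4$.
\end{proof}

\section{The spherical energy on a fixed domain}\label{sec:chart}

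In Sections~\ref{sec:chart}--\ref{sec:radial}, the constants $C$ depend only on
$d$ and $b$. Let
\[
X:=C^{2,1/2}(\overline D),\qquad
Y:=C^{0,1/2}(\overline D)\times C^{1,1/2}(\partial D).
\]
For small $v\in X$, let $\xi_v$ and $T_v$ be given by \eqref{eq:T} with
$\zeta=v|_{\partial D}$, and set
\[
\psi_v:=b+v+\xi_v\cdot\nabla_Sb,\qquad D_v:=T_v(D),\qquad
\phi_v:=\psi_v\circ T_v^{-1}:\overline D_v\to\R .
\]
On $\partial D$ we have $\xi_v\cdot\nabla_Sb=-v$, so $\phi_v=0$ on $\partial D_v$.
No boundary condition is imposed on $v$: its trace moves the free boundary.

Every slice in Lemma~\ref{lem:param} has this form. Indeed, the function
\begin{equation}\label{eq:coord}
v:=u_r\circ T_{\zeta_r}-b-\xi_{\zeta_r}\cdot\nabla_Sb
\end{equation}
equals $\zeta_r$ on $\partial D$. Hence $D_v=\Omega_{u_r}\cap S$, $\phi_v=u_r$ on
$D_v$, and $\|v\|_X\le C\eps$.

We define the energy $F(v)\in\R$ and the error $M(v)\in Y$ in the equation for
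cones by
\begin{align*}
F(v)&:=\int_{D_v}\big(|\nabla_S\phi_v|^2-(d-1)\phi_v^2+1\big),\\
M(v)&:=\Big(\big(\Delta_S\phi_v+(d-1)\phi_v\big)\circ T_v,\ \
\big(|\nabla_S\phi_v|^2-1\big)\circ T_v\big|_{\partial D}\Big).
\end{align*}
Thus $F(0)=\cF(b)$ and $M(0)=0$, and $F(v)=\cF(u_r)$ for $v$ as in
\eqref{eq:coord}. Let $H:=-\partial_{\nu\nu}b$ be the mean curvature of
$\partial\Omega_b$.

\begin{proposition}\label{prop:chart}
In a neighborhood of $0\in X$ the following hold.
\begin{enumerate}
\item[(i)] The maps $F$ and $M$ are real analytic.
\item[(ii)] $\|F'(v)\|_{X^*}\le C\|M(v)\|_Y$.
\item[(iii)] $\phi_v=b+v+O(\|v\|_X^2)$, uniformly on compact subsets of $D$.
\item[(iv)] $M'(0)v=\big(\Delta_Sv+(d-1)v,\ -2(\partial_\nu v-Hv)\big)$, and
$M'(0):X\to Y$ is Fredholm.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $g_v$ be the pull-back of the round metric by $T_v$. Then
\begin{align*}
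F(v)&=\int_D\big(|\nabla\psi_v|_{g_v}^2-(d-1)\psi_v^2+1\big)\,d\mathrm{vol}_{g_v},\\
M(v)&=\big(\Delta_{g_v}\psi_v+(d-1)\psi_v,\ |\nabla\psi_v|^2_{g_v}-1\big).
\end{align*}
The maps $v\mapsto\xi_v$ and $v\mapsto\psi_v-b$ are bounded and linear into
$C^{2,1/2}$, and H\"older spaces are Banach algebras. By \eqref{eq:T}, $T_v$ is a
convergent power series in $v$ with values in $C^{2,1/2}$. Hence $g_v$, its
inverse and its volume density are analytic with values in $C^{1,1/2}$, and (i)
follows.

(ii) For $w\in X$, let $\dot\phi$ and $\dot T$ be the derivatives of $\phi_{v+sw}$
and $T_{v+sw}$ at $s=0$, and let $V:=\dot T\circ T_v^{-1}$. Then
\[
\dot\phi=(w+\xi_w\cdot\nabla_Sb)\circ T_v^{-1}-V\cdot\nabla_S\phi_v,\qquad
|\dot\phi|+|V|\le C\|w\|_X .
\]
On $\partial D_v$ we have $\dot\phi=-V\cdot\nabla_S\phi_v$, and $\nabla_S\phi_v$ is
parallel to the outer normal $n$. Differentiating the integral over the moving
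domain and integrating by parts, we get
\begin{align*}
F'(v)w&=2\int_{D_v}\big(\nabla_S\phi_v\cdot\nabla_S\dot\phi-(d-1)\phi_v\dot\phi\big)
+\int_{\partial D_v}\big(|\nabla_S\phi_v|^2+1\big)V\cdot n\\
&=-2\int_{D_v}\big(\Delta_S\phi_v+(d-1)\phi_v\big)\dot\phi
-\int_{\partial D_v}\big(|\nabla_S\phi_v|^2-1\big)V\cdot n .
\end{align*}
This is at most $C\|M(v)\|_Y\|w\|_X$ in absolute value.

(iii) Extend $b|_{\overline D}$ to a smooth function $\tilde b$ on $S$. For every
smooth $f$, Taylor's formula gives
$f\circ T_v=f+\xi_v\cdot\nabla_Sf+O(\|v\|_X^2)$ in $C^{2,1/2}$. In particular,
\begin{equation}\label{eq:good}
\psi_v=\tilde b\circ T_v+v+O(\|v\|_X^2)\qquad\text{in }X .
\end{equation}
Composing with $T_v^{-1}$ gives (iii).

(iv) Insert \eqref{eq:good} in the formula for $M$ from (i). Since
$g_v=g_0+O(\|v\|_X)$, up to an error $O(\|v\|_X^2)$ in $Y$ the two components of
$M(v)$ are
\[
\big(\Delta_S\tilde b+(d-1)\tilde b\big)\circ T_v+\Delta_Sv+(d-1)v,\qquad
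\big(|\nabla_S\tilde b|^2-1\big)\circ T_v+2\nabla_Sb\cdot\nabla_Sv .
\]
The function $\Delta_S\tilde b+(d-1)\tilde b$ and its gradient vanish on
$\overline D$, so its composition with $T_v$ is $O(\|v\|_X^2)$. On $\partial D$ we
have $\xi_v=v\nu$ and $\nabla_Sb=-\nu$, whence
$\xi_v\cdot\nabla_S|\nabla_Sb|^2=-2v\,\partial_{\nu\nu}b=2Hv$. This gives the
formula for $M'(0)$. It is a compact perturbation of
$v\mapsto(\Delta_Sv-v,-2\partial_\nu v)$, which is an isomorphism from $X$ to $Y$
by the Schauder theory of the Neumann problem \cite[Section 6.7]{GT}.
\end{proof}

\section{\L ojasiewicz inequality on the sphere}\label{sec:loj}

A \emph{Jacobi field} of $b$ is a solution of $\Delta k=0$ in $\Omega_b$ with
$\partial_\nu k=Hk$ on $\partial\Omega_b\setminus\{0\}$. We use the notion of
integrability of \cite{CV}.

\begin{definition}[Integrability]\label{def:int}
The cone $b$ is integrable if, for each $1$-homogeneous Jacobi field $k$, there
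are $1$-homogeneous classical solutions $u^t$ in $\R^d\setminus\{0\}$,
$t\in(0,1)$, such that $u^t\to b$ in $L^2(S)$ and $(u^t-b)/t\to k$ in $L^2(D)$ as
$t\to0^+$.
\end{definition}

\begin{proposition}\label{prop:loj}
There is $\theta=\theta(d,b)\in(0,\frac12]$ such that, for all $v$ near $0\in X$,
\[
|F(v)-F(0)|^{1-\theta}\le C\|M(v)\|_Y .
\]
If $b$ is integrable, this holds with $\theta=\frac12$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} Let $K$ and $R$ be the kernel and the range of $M'(0)$.
Since $M'(0)$ is Fredholm, $\dim K<\infty$ and there are bounded projections
$P:X\to K$ and $Q:Y\to R$. The analytic map $v\mapsto(Pv,QM(v))\in K\times R$ has
invertible differential at $0$. By the analytic inverse function theorem
\cite[Section 4.5]{BT}, it has an analytic local inverse $\Gamma$. Put
$\gamma(k):=\Gamma(k,0)$, so that $\gamma(k)=k+O(|k|^2)$.

For small $v$ and $k:=Pv$, we have
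\begin{equation}\label{eq:near}
\|v-\gamma(k)\|_X=\|\Gamma(k,QM(v))-\Gamma(k,0)\|_X\le C\|M(v)\|_Y .
\end{equation}
As $M$ is Lipschitz near $0$, its norm is at most $C\|M(v)\|_Y$ on the whole
segment from $v$ to $\gamma(k)$. By Proposition~\ref{prop:chart}(ii), the same
bound holds for $F'$ on that segment. Setting $G:=F\circ\gamma$, we obtain
\begin{equation}\label{eq:two}
|F(v)-G(k)|\le C\|M(v)\|_Y^2,\qquad|\nabla G(k)|\le C\|M(v)\|_Y .
\end{equation}
The function $G$ is analytic on a finite dimensional space. By \L ojasiewicz's
theorem \cite{L}, there is $\theta\in(0,\frac12]$ such that
$|G(k)-G(0)|^{1-\theta}\le C|\nabla G(k)|$ near $0$. Together with \eqref{eq:two},
this proves the first claim.

\smallskip
\emph{Step 2: integrable cones.} We show that $m:=M\circ\gamma$ vanishes near $0$.
Then $G$ is constant by Proposition~\ref{prop:chart}(ii), and \eqref{eq:two} gives
the inequality with $\theta=\frac12$.

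Suppose not. Then $m(k)=m_p(k)+O(|k|^{p+1})$, where $m_p$ is a non-zero homogeneous
polynomial of degree $p\ge1$ with values in $Y$. Fix $k\in K$ with $m_p(k)\ne0$.
By Proposition~\ref{prop:chart}(iv), the $1$-homogeneous extension of $k$ is a
Jacobi field. Let $u^t$ be given by Definition~\ref{def:int}. For small $t$ these
are cones, hence variational solutions with $L=1$, and $u^t\to b$ in $L^2(B_1)$.
By Lemma~\ref{lem:param} and \eqref{eq:coord}, their traces on $S$ are
$\phi_{v_t}$, with $v_t\to0$ in $X$. Since $M(v_t)=0$, \eqref{eq:near} gives
$v_t=\gamma(k_t)$, where $k_t:=Pv_t\to0$.

As $\dim K<\infty$, there is $D'\Subset D$ such that $\|\cdot\|_{L^2(D')}$ is a
norm on $K$. By Proposition~\ref{prop:chart}(iii),
\[
k_t+O(|k_t|^2)=u^t-b=tk+o(t)\qquad\text{in }L^2(D').
\]
Hence $|k_t|=O(t)$, and then $k_t/t\to k$. Therefore
$0=t^{-p}m(k_t)\to m_p(k)$, a contradiction.
\end{proof}

\section{Radial control of the spherical equation}\label{sec:radial}

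\begin{proposition}\label{prop:radial}
Let $u$ satisfy the conclusion of Lemma~\ref{lem:param} with $\eps=\eps(d,b)$
small, and let $v$ be given by \eqref{eq:coord} with $r=\frac12$. Then
\[
\|M(v)\|_Y\le C\|h\|_{L^2(B_1)} .
\]
\end{proposition}

\begin{proof}
The function $h=x\cdot\nabla u-u$ is harmonic in $\Omega_u$, and
$\nabla h=(\nabla^2u)x$. On $\partial\Omega_u\cap A$ we have $h=-x\cdot\nu$.
Differentiating $|\nabla u|^2=1$ tangentially gives
$(\nabla^2u)\nu=(\partial_{\nu\nu}u)\nu$. Hence
\[
\Delta h=0\quad\text{in }\Omega_u\cap A,\qquad
\partial_\nu h+(\partial_{\nu\nu}u)\,h=0\quad\text{on }\partial\Omega_u\cap A .
\]
By Lemma~\ref{lem:param}, the boundary is uniformly $C^4$ and the coefficient
$\partial_{\nu\nu}u$ is uniformly $C^2$. The local Schauder estimate for this Robin
problem (\cite{ADN}, \cite[Section 6.7]{GT}), with the supremum norm of $h$
replaced by its $L^2$ norm through the usual interpolation, gives
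\begin{equation}\label{eq:schauder}
\|h\|_{C^{2,1/2}(\overline\Omega_u\cap\{3/8\le|x|\le5/8\})}\le C\|h\|_{L^2(B_1)} .
\end{equation}
In polar coordinates, the two equations in \eqref{eq:problem} read
\begin{align*}
\Delta_Su_r+(d-1)u_r&=-x\cdot\nabla h_r-(d-1)h_r&&\text{in }\Omega_{u_r}\cap S,\\
|\nabla_Su_r|^2-1&=-h_r^2&&\text{on }\partial\Omega_{u_r}\cap S .
\end{align*}
For $r=\frac12$, the left-hand sides composed with $T_v$ are the components of
$M(v)$. The claim follows from \eqref{eq:schauder}, since $\|h\|_{L^2(B_1)}\le1$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

In this section $\|\cdot\|$ is the norm of $L^2(B_1)$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Fix $\eps=\eps(d,b)\le1$ so small that Propositions~\ref{prop:loj}
and~\ref{prop:radial} apply to the coordinate $v$ of the slice $u_{1/2}$, and take
$\delta$ from Lemma~\ref{lem:param}. Both sides of the second identity in
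\eqref{eq:weiss} are continuous in $r\in I$, so $d\,W(u_{1/2})\le F(v)$. By
Lemma~\ref{lem:flow} and the first identity in \eqref{eq:weiss},
\[
(d+2)\cW(u)\le W(u)=W(u_{1/2})+2\int_{B_1\setminus B_{1/2}}\frac{h^2}{|x|^{d+2}}
\le\frac1dF(v)+C\|h\|^2 .
\]
For the cone, $(d+2)\cW(b)=W(b)=\frac1dF(0)$. Subtracting, and using
Propositions~\ref{prop:loj} and~\ref{prop:radial},
\[
\cW(u)-\cW(b)\le C\|h\|^{1/(1-\theta)}+C\|h\|^2\le C\|h\|^{1/(1-\theta)},
\]
where the last step holds because $\|h\|\le1$ and $\theta\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_{r_j}\to b$, and set $E(r):=\cW(u_r)-\cW(b)$. By Lemma~\ref{lem:comp},
$E(r_j)\to0$. By \eqref{eq:flow}, $E$ is non-decreasing, so $E\ge0$. If $E(r)=0$
for some $r>0$, then $u$ is $1$-homogeneous in $B_r$, so $u=b$ there. We may
therefore assume $E>0$.

\smallskip
\emph{Step 1: uniqueness.} Let $\delta$ and $\theta$ be as in
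Theorem~\ref{thm:key}. At almost every $r$ with $\|u_r-b\|\le\delta$, that theorem
and \eqref{eq:flow} give
\[
r\frac{d}{dr}E^\theta=2\theta E^{\theta-1}\|h_r\|^2\ge c\,\|h_r\|
=c\,\|r\partial_ru_r\|,
\]
with $c=c(d,b)>0$. Consequently,
\begin{equation}\label{eq:length}
\|u_r-u_s\|\le c^{-1}E(r)^\theta\qquad
\text{if }\|u_\rho-b\|\le\delta\text{ for all }\rho\in[s,r].
\end{equation}
Choose $\bar r<1$ among the $r_j$ with $E(\bar r)\le1$ and
$\|u_{\bar r}-b\|+c^{-1}E(\bar r)^\theta<\delta$. By \eqref{eq:length}, the
continuous function $s\mapsto\|u_s-b\|$ cannot reach the value $\delta$ on
$(0,\bar r]$. So \eqref{eq:length} applies to all $s\le r\le\bar r$. Taking
$s=r_j\to0$, we get
\begin{equation}\label{eq:L2}
\|u_r-b\|\le c^{-1}E(r)^\theta\qquad\text{for }0<r\le\bar r .
\end{equation}
In particular $b$ is the only blow-up.

\smallskip
\emph{Step 2: rates.} On $(0,\bar r]$, Theorem~\ref{thm:key} and \eqref{eq:flow}
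also give $rE'\ge c'E^{2-2\theta}$, with $c'=c'(d,b)>0$. We integrate from $r$ to
$\bar r$. For $r\le\bar r^2$ we have $\log(\bar r/r)\ge\frac12|\log r|$, and so
\[
E(r)\le C|\log r|^{-1/(1-2\theta)}\quad\text{if }\theta<\tfrac12,\qquad\quad
E(r)\le r^{c'/2}\quad\text{if }\theta=\tfrac12 .
\]
The function $u_r-b$ is $(L+1)$-Lipschitz and vanishes at $0$, hence
\[
\|u_r-b\|_{L^\infty(B_1)}\le C(d,L)\,\|u_r-b\|^{2/(d+2)} .
\]
With \eqref{eq:L2}, this gives $\|u_r-b\|_{L^\infty(B_1)}\le C\eta(r)$ for some
$\alpha=\alpha(d,b)\in(0,1)$. Here $\eta(r):=|\log r|^{-\alpha}$ in general, and
$\eta(r):=r^\alpha$ if $b$ is integrable.

\smallskip
\emph{Step 3: the free boundary.} For all small $r$, Lemma~\ref{lem:param} applies
to $u_{2r}$. It gives $\Omega_{u_r}\cap S=T_{\zeta_r}(D)$, where $\zeta_r$ is
determined by the free boundary, and $(s,x)\mapsto\zeta_{rs}(x)$ is bounded in
$C^4([\frac12,\frac32]\times\partial D)$ uniformly in $r$. It also shows that, on
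$S$, both $u_r$ and $b$ grow at least linearly away from their free boundaries,
with a uniform constant. For $x\in\partial D$, compare the two functions at $x$ if
$\zeta_r(x)>0$, and at $T_{\zeta_r}(x)$ if $\zeta_r(x)<0$. One of them vanishes at
that point, so
\[
|\zeta_r(x)|\le C\|u_r-b\|_{L^\infty(B_1)}\le C\eta(r).
\]
By interpolation between $C^0$ and $C^4$, the $C^2$ norm of
$(s,x)\mapsto\zeta_{rs}(x)$ is at most $C\eta(r)^{1/2}$. We replace $\alpha$ by
$\alpha/2$, and define $f(0):=0$ and $f(rx):=r\,\xi_{\zeta_r}(x)\cdot N(x)$ for
$x\in S$. For $r_0$ small, $f$ represents the free boundary as in
Definition~\ref{def:graph}, and
\[
|y|^{-1}|f(y)|+|\nabla f(y)|+|y|\,|\nabla^2f(y)|\le C\eta(|y|)
\qquad\text{for }0<|y|<r_0 .
\]
Thus $f\in C^1(B_{r_0})$ and $\nabla f(0)=0$. Finally, let $|z|\le|y|<r_0$. We use
the gradient bound if $|y-z|\ge|y|/2$. Otherwise we use the Hessian bound and the
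fact that $\eta(t)/t$ decreases for small $t$. In both cases
$|\nabla f(y)-\nabla f(z)|\le C\eta(|y-z|)$.
\end{proof}

\end{document}
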